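# Betti numbers of compact 3-cosymplectic and hyperkähler manifolds grow faster than quadratically

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Manifolds are connected and cohomology has complex coefficients. We set $\binom x2=0$ for integers $x<2$. Let $M$ be a compact 3-cosymplectic manifold of dimension $4n+3$, with $n\ge1$. Let $H_B^*(M)$ be the basic cohomology of its Reeb foliation, and put $b_k^h=\dim H^k_B(M)$.

### Known results

Cappelletti Montano, De Nicola and Yudin [CDY] proved that $\mathfrak{so}(4,1)$ acts on $H_B^*(M)$, that
$$\sum_k b_k(M)t^k=(1+t)^3\sum_k b_k^ht^k,\tag{1}$$
and that
$$b^h_{2k}\ge\binom{k+2}2\quad(k\le n),\qquad b_k(M)\ge\binom{k+2}2\quad(k\le 2n+1).\tag{2}$$
If $M=N\times T^3$ with $N$ hyperkähler, then $b_k^h=b_k(N)$ and the first inequality is Wakakuwa's [W]. To my knowledge, (2) is still the best bound valid in all dimensions without further hypotheses, even for hyperkähler manifolds.

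An *IHS manifold* is a compact simply connected hyperkähler manifold $X$ with holonomy $Sp(n)$, where $n=\dim_{\mathbb H}X$. Verbitsky [V] proved that $\mathrm{Sym}^kH^2(X)$ injects into $H^{2k}(X)$ for $k\le n$. This improves Wakakuwa's bound unless $b_2(X)=3$, in which case we call $X$ *rigid*. No rigid IHS manifold is known. They are not excluded by Salamon's relation [S], nor by the bounds for $n=2$ in [G] and for $n=3$ in [FWWZ].

### New results

The main theorem says that (2) has the wrong order of growth.

**Theorem A.** *For every $C$ there is $k_0$ such that every compact 3-cosymplectic manifold, of any dimension $4n+3$, satisfies*
$$b^h_{2k}\ge Ck^2\quad(k_0\le k\le n),\qquad b_k(M)\ge Ck^2\quad(k_0\le k\le 2n+1).$$

The proof gives no value for $k_0$. The next two bounds are explicit. Let $V_m$ be the irreducible $\mathfrak{so}(4,1)$-module of harmonic polynomials of degree $m$ on $\mathbb C^5$. Put $e_1=1$, $e_2=e_3=2$, $e_4=e_5=4$, and $e_n=6$ for $n\ge6$.

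**Theorem B.** *The module $H_B^*(M)$ always contains $V_n\oplus V_{n-e}$ for some $1\le e\le e_n$. Hence, in the ranges of (2),*
$$b^h_{2k}\ge\binom{k+2}2+\binom{k+2-e_n}2,\qquad b_k(M)\ge\binom{k+2}2+\binom{k+2-2e_n}2 .$$
*In particular (2) is never attained in the middle degree. For $n=1$ the new bounds are optimal.*

**Theorem C.** *Suppose the universal cover of $M$ has no rigid IHS factor of quaternionic dimension greater than $n/2$. Then, in the ranges of (2),*
$$b^h_{2k}\ge s_k:=\sum_{j\ge0}\binom{k+2-2j}2,\qquad b_k(M)\ge\sum_{j\ge0}\binom{k+2-4j}2\ge\frac{k^3}{24}.$$

This hypothesis holds for all known examples. I do not prove a cubic bound without it.

Taking $M=N\times T^3$, Theorems A and B improve Wakakuwa's inequality for all compact hyperkähler manifolds. Theorem B rests on the following result, where $SH(X)$ is the subalgebra generated by $H^2(X)$.

**Theorem D.** *If $X$ is any IHS manifold with $\dim_{\mathbb H}X\ge6$, then $c_2,c_4,c_6$ do not all lie in $SH(X)$.*

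The threshold is sharp: all Chern classes of O'Grady's manifold of quaternionic dimension 5 lie in $SH(X)$ [BS].

Theorems A and D combine Rozansky–Witten classes with the wheeling theorem, an idea of Hitchin and Sawon [HS] developed in [NW, J]. The additional step here is to evaluate the wheeling theorem in the adjoint representation as well as the trivial one, and to compare the two results.

## 2. Invariant forms on the universal cover

The algebra $\mathfrak g=\mathfrak{so}(4,1)\otimes\mathbb C$ is spanned by the three Lefschetz operators $L_\alpha$, their adjoints $\Lambda_\alpha$, the grading operator, and a copy of $\mathfrak{so}_3$. Its weights record Hodge bidegrees. On a product it acts by the tensor product action.

Call a vector *primitive* if all $\Lambda_\alpha$ kill it. In quaternionic dimension $n$, a nonzero primitive $\mathfrak{so}_3$-invariant vector of degree $2e$ generates a copy of $V_{n-e}$. This copy has dimension $\binom{k+2-e}2$ in degree $2k\le2n$. In particular, $1$ generates $V_n$. Also $\mathrm{Sym}^n\mathbb C^5\cong\bigoplus_jV_{n-2j}$ has dimension $s_k$ in degree $2k\le 2n$.

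By (1) and the identity $(1+t)^3(1-t^2)^{-3}=(1-t)^{-3}$, the bounds on $b_k(M)$ in Theorems A–C follow from those on $b^h_{2k}$.

The manifold $M$ is Ricci-flat and its structure tensors are parallel. The theorems of Cheeger–Gromoll, de Rham and Berger [Be] give
$$\widetilde M=X\times W\times\mathbb R^3 .$$
Here $X=\prod X_i$ is a product of IHS manifolds, $W$ is a flat quaternionic vector space, and $\mathbb R^3$ carries the Reeb fields. The deck group $\Gamma$ acts separately on $X$, $W$ and $\mathbb R^3$. It preserves the hyperkähler structures and translates $\mathbb R^3$. Representing classes on $X$ by harmonic forms, put
$$A=\Big(H^*(X)\otimes\textstyle\bigwedge W^*\Big)^\Gamma .$$
These forms descend to harmonic forms on $M$ killed by contraction with the Reeb fields. So $A$ is a $\mathfrak g$-submodule of $H_B^*(M)$, by [CDY, §§3–4].

Each $\gamma\in\Gamma$ permutes the monomials in the conjugate symplectic forms of the $X_i$. These form a basis of $H^*(X,\mathcal O)$, so the holomorphic Lefschetz number of $\gamma$ is positive and $\gamma$ has a fixed point on $X$. Therefore $\Gamma$ acts freely on $W\times\mathbb R^3$, as a Bieberbach group. Let $G\subset Sp(W)$ be its finite holonomy group.

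Choose an orthogonal decomposition of $W$ into nonzero quaternionic subspaces permuted by $G$, with as many summands as possible. Call these summands and the $X_i$ *blocks*. Let $m_1\ge m_2\ge\cdots$ be their quaternionic dimensions, and put $m=m_1$ and $l=n-m$. If $m>n/2$, the largest block is preserved by $\Gamma$.

**Lemma 1.** *The module $A$ contains $V_{n-2j}$ for $0\le j\le\min(l,n/2)$.*

*Proof.* The unit of each block generates a copy of $V_{m_i}$, and $\Gamma$ acts on $\bigotimes V_{m_i}$ by permuting factors. Multiplication of polynomials $\bigotimes V_{m_i}\to\mathrm{Sym}^n\mathbb C^5$ is invariant under these permutations. Its image is therefore a quotient of $(\bigotimes V_{m_i})^\Gamma\subset A$.

By Dougall's formula [AAR, Theorem 6.8.2], the product of zonal harmonics of degrees $i,i'$ on $S^4$ is a combination, with strictly positive coefficients, of those of degrees $i+i',i+i'-2,\dots,|i-i'|$. These are the degrees in the Clebsch–Gordan rule for $\mathfrak{sl}_2$. Iterating, the product of zonal harmonics of degrees $m_i$ involves every degree $n-2j\ge\max(0,m-l)$. ∎

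**Lemma 2.** *Suppose the largest block is a subspace $U\subset W$ and $m>n/2$. Then $|G|\le6\,(4l)!$. If $l=0$, then $G$ is cyclic and $n=1$.*

*Proof.* By maximality:

(∗) $U$ has no nontrivial orthogonal decomposition into quaternionic subspaces permuted by $G$.

Let $G_0$ be the kernel of $G$ on $U^\perp\subset W$, and suppose $G_0\ne1$. By (∗), $U^{G_0}=0$. So $U$ is spanned by the images of the maps $1-g$ with $g\in G_0$, and the translation lattice of $\Gamma$ meets $U$ in a lattice.

The kernel of the action of $\Gamma$ on $U^\perp\times\mathbb R^3$ is thus a Bieberbach group on $U$. Its holonomy group $G_1$ is normal in $G$ and contains $[G_0,G_0]$. Lutowski [L] proved that the rational holonomy representation of a closed flat manifold other than a torus has at least two isotypic components. For $G_1$, the real spans of these components are orthogonal, quaternionic and permuted by $G$. Hence (∗) forces $G_1=1$, and $G_0$ is abelian.

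By (∗) again, $U$ is isotypic as a real $G_0$-module. So $G_0$ is cyclic, and a generator has only eigenvalues $1,\zeta,\bar\zeta$ on the translation lattice. This gives $|G_0|\le6$. If $l=0$, then $G=G_0$ preserves a decomposition of $U$ into quaternionic lines, so $n=1$.

Let $\chi,\chi'$ be the characters of $U,U^\perp$ as complex representations. Their sum is half the real character of $W$, so it is rational. Each Galois conjugate of $\chi$ is the character of an irreducible quaternionic representation. It therefore equals $\chi$ or is contained in $\chi'$, and the latter is impossible since $m>l$. So $\chi$ and $\chi'$ are integer-valued.

We finish with Blichfeldt's argument. Put $d=\chi'(1)\le2l$. The virtual character $\prod_{i=-d}^{d-1}(\chi'-i)$ of $G/G_0$ equals $(2d)!$ at the identity and vanishes elsewhere. Thus $|G/G_0|$ divides $(2d)!$. ∎

## 3. Proof of Theorem C

If $m\le n/2$, apply Lemma 1. Assume $m>n/2$. The unit of the product of the remaining blocks generates a copy of $V_l$ on which $\Gamma$ acts trivially.

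**Case 1: the largest block is an IHS manifold $X_1$.** Let $P\subset H^2(X_1)$ be the orthogonal complement of the three Kähler classes. By hypothesis $P\neq0$. By [V, LL],
$$SH(X_1)\cong\ker\big(\mathrm{Sym}^m(\mathbb C^5\oplus P)\twoheadrightarrow\mathrm{Sym}^{m-2}(\mathbb C^5\oplus P)\big),$$
where the map is the Laplacian. This isomorphism respects $\mathfrak g$, and $\Gamma$ acts through $O(P)$. The $O(P)$-invariants form a module isomorphic to $\mathrm{Sym}^m\mathbb C^5$. So $A\supset\mathrm{Sym}^m\mathbb C^5\otimes V_l$.

For $l\le j\le n/2$, Dougall's formula gives $V_{n-2j}\subset V_{m-2(j-l)}\otimes V_l$. Together with Lemma 1, this shows that $A$ contains every $V_{n-2j}$.

**Case 2: the largest block is flat, say $U$.** If $l=0$, then $n=1$ and (2) suffices. Let $l\ge1$. Lemma 1 covers $k\le2l+1$, so write $k=l+p$ with $l+2\le p\le m$. Summing the inequality $\binom{x+2}2\le\frac14\int_{x+1/2}^{x+5/2}t^2dt$ gives
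$$s_k\le\tfrac1{12}(p+l+\tfrac52)^3 .$$

First suppose $p\le l^2+2$. Use $V_l\otimes V_m\subset A$. The weights $\binom{l-i+2}2$, $0\le i\le l$, have sum $\binom{l+3}3$ and give $i$ the mean $l/4$. By convexity,
$$\dim A^{2k}\ge\sum_{i=0}^l\binom{l-i+2}2\binom{p-i+2}2\ge\tfrac1{12}(l+1)(l+2)(l+3)(p-\tfrac l4+1)^2 .$$
This is at least $s_k$. For $l=1$ we have $24\cdot3.75^2>6.5^3$, and for $l=2$ we have $60\cdot4.5^2>10.5^3$. For $l\ge3$, use
$$p+l+\tfrac52\le\tfrac83(p-\tfrac l4+1),\qquad \tfrac{64}9(l^2+l+\tfrac92)\le(l+1)(l+2)(l+3).$$

Now suppose $p\ge l^2+3$. The character of $\bigwedge^{p,p}U^*$ is nonnegative, so its $G$-invariants have dimension at least $\binom{2m}p^2/|G|$. Tensor these with the middle degree of $V_l$ and apply Lemma 2:
$$\frac{\dim A^{2k}}{s_k}\ge\rho(l,p):=\frac{(l+1)(l+2)\binom{2p}p^2}{(4l)!\,(p+l+\frac52)^3}.$$
Raising $p$ by one multiplies $\binom{2p}p^2$ by at least 12, so $\rho$ increases with $p$. Directly, $\rho(1,4)>2$ and $\rho(2,7)>2$. For $l\ge2$,
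$$\frac{\rho(l+1,(l+1)^2+3)}{\rho(l,l^2+3)}\ge\frac{12^{2l+1}}{8(4l+4)^4}>1 .$$
Hence $\rho>1$ throughout. ∎

## 4. Two consequences of the wheeling theorem

### Diagrams

Let $\mathcal B$ be the algebra of vertex-oriented unitrivalent graphs modulo the AS and IHX relations, under disjoint union. Univalent vertices are *legs*. Let $\mathcal A$ be the algebra of such diagrams with legs attached to a directed line, modulo also STU, under concatenation. Closed components are allowed in both.

We use the following notation:

- $\ell$ is the strut (a single edge), $\Theta$ is the theta graph, and $\kappa\in\mathcal A$ is the diagram with one chord.
- $w_{2k}$ is the wheel with $2k$ legs. We give it *weight* $k$.
- For $Z$ without strut components, $\mathrm{cl}(Z)$ is the sum of all ways of joining its legs in pairs.
- For such $Z$, $\partial_ZZ'$ is the sum of all ways of gluing all legs of $Z$ to some legs of $Z'$. Its part without legs is $\langle Z,Z'\rangle$.

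With $B_{2k}$ the Bernoulli numbers, put
$$\Omega=\exp\sum_{k\ge1}\beta_kw_{2k},\qquad \beta_k=\frac{B_{2k}}{4k\,(2k)!},\qquad h=\sum_{k\ge1}\frac{w_{2k}}{(2k)!}.$$
Write $\Omega_k$ and $(\Omega h)_k$ for the parts of weight $k$. Let $\mathrm{sym}:\mathcal B\to\mathcal A$ average over all orders of attaching the legs to the line. The wheeling theorem [BLT, Theorem 2] states that $\Upsilon=\mathrm{sym}\circ\partial_\Omega$ is an algebra isomorphism.

Define two maps from $\mathcal A$ to closed diagrams. The algebra map $\varepsilon$ kills diagrams with a vertex on the line and forgets the line otherwise. The map $\mathrm{tr}$ kills diagrams with no vertex on the line, and otherwise closes the line into a cycle of ordinary edges. It is well defined because STU becomes IHX, and it is linear over closed diagrams.

Write $k^{\underline i}=k(k-1)\cdots(k-i+1)$.

**Proposition 3.** *For each monomial $R$ in the wheels there are finitely many $Y_i\in\mathcal A$ such that, for all $k\ge0$,*
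$$k!\,\mathrm{cl}(R\,\Omega_k)=\sum_ik^{\underline i}\,\varepsilon(Y_i)\Big(\frac\Theta{48}\Big)^{k-i},\tag{3}$$
$$k!\,\mathrm{cl}(R\,(\Omega h)_k)=\sum_ik^{\underline i}\,\mathrm{tr}\Big(Y_i\Big(\frac\Theta{48}+\frac\kappa2\Big)^{k-i}\Big).\tag{4}$$
*For $R=1$ the only term is $Y_0=1$.*

*Proof.* The definitions give
$$\varepsilon\Upsilon(Z)=\langle\Omega,Z\rangle,\qquad \mathrm{tr}\,\Upsilon(Z)=\langle h,\partial_\Omega Z\rangle=\langle\Omega h,Z\rangle,\qquad\Upsilon(\ell/2)=\frac\Theta{48}+\frac\kappa2 .$$
Let $R^{(i)}$ be the sum of all ways of pairing legs of $R$ so that $2i$ legs remain. For strutless $Z$ with $2k$ legs, sort the pairings by the number of legs of $R$ joined to $Z$:
$$\mathrm{cl}(RZ)=\sum_{i\le k}\frac{\langle Z,R^{(i)}(\ell/2)^{k-i}\rangle}{(k-i)!}.$$
Take $Z=\Omega_k$ or $(\Omega h)_k$, put $Y_i=\Upsilon(R^{(i)})$, and use that $\Upsilon$ is multiplicative. ∎

### Evaluation on an IHS manifold

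Let $X$ now be IHS, with $\dim_{\mathbb H}X=n$ and holomorphic symplectic form $\sigma$. Let $\Lambda_\sigma$ be contraction with the dual bivector, normalised by $\Lambda_\sigma\sigma=n$. It is a combination of the $\Lambda_\alpha$ and commutes with multiplication by $\bar\sigma$.

We use the following facts from [NW] and [J, §3]. There is a multiplicative map $RW$, natural in $(X,\sigma)$, sending a diagram with $p$ legs and $q$ trivalent vertices to $H^{p,q}(X)$. It satisfies
$$RW(w_{2k})=-(2k)!\,\mathrm{ch}_{2k},\qquad RW(\Omega)=\mathrm{td}^{1/2}.$$
On strutless diagrams, joining one pair of legs in all ways corresponds to $\Lambda_\sigma$. We omit $RW$ from the notation.

For $P\in H^{2k,2j}(X)$ with $j\le n$, define a number $\varphi(P)$ by
$$\Lambda_\sigma^kP/k!=\varphi(P)\,\bar\sigma^j .$$
Within this range of degrees, $\varphi(Z)=\varphi(\mathrm{cl}\,Z)$ for strutless $Z$, $\varphi(\bar\sigma P)=\varphi(P)$, and $\varphi$ is multiplicative on closed diagrams. For $j=k$, the Lefschetz decomposition for $\sigma$ gives
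$$\varphi(P)=\frac{(n-k)!}{n!}\cdot\frac{\int Pe^{\sigma+\bar\sigma}}{\int e^{\sigma+\bar\sigma}}.\tag{5}$$
The number $r=\varphi(\Theta)/48=\varphi(c_2)/24$ is positive [J, §2.3]. By [J, Corollary 3.19],
$$\Lambda_\sigma\Omega_k=r\,\bar\sigma\,\Omega_{k-1}.\tag{6}$$

Let $q$ be the Beauville–Bogomolov form and $\mathfrak q\in H^4(X)$ its dual, of weight 1. A polynomial $P$ of weight $k$ in $\mathfrak q$ and the wheels satisfies $\int Px^{2n-2k}=C(P)q(x)^{n-k}$ for $x\in H^2(X)$. By [BS, Proposition 2.4], for $k<n$,
$$C(\mathfrak qP)=\frac{b_2+2n-2k-2}{2n-2k-1}\,C(P).$$
Put
$$a=1-n-\tfrac12b_2(X),\qquad u=-\tfrac14q(\sigma+\bar\sigma)\,\mathfrak q,\qquad (a)_k=a(a+1)\cdots(a+k-1).$$
Then (5) gives $\varphi(uP)=(a+k)\varphi(P)$. For $P$ of weight $k\le n$ define $E(P)=\varphi(P)/(a)_k$. The denominator is nonzero, and
$$E(1)=1,\qquad E(uP)=E(P)\quad(k<n).\tag{7}$$

Chern classes are invariant under $\mathfrak{so}(H^2(X),q)$. So a polynomial of weight $k$ in them that lies in $SH(X)$ is a multiple of $u^k$.

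## 5. Proofs of Theorems D and B

Suppose that $c_2,\dots,c_{2j}\in SH(X)$, with $j\ge1$. Then $v:=c_2/24=w_2/48$ equals $(r/a)u$. For $P$ of weight $k$ put $\overline P=(a/r)^kE(P)$, so that $\overline{vP}=\overline P$.

A monomial of weight at most $2j+1$ has at most one factor $w_{2i}$ with $i>j$, and its other factors are multiples of powers of $v$. So $P\mapsto\overline P$ is multiplicative up to weight $\min(n,2j+1)$. Up to that order in $t$, (3) gives
$$f:=\exp\sum_k\beta_k\overline w_{2k}t^k=\sum_k\frac{a^kt^k}{k!\,(a)_k}.\tag{8}$$
Write $y=f'/f=\sum y_kt^{k-1}$, so that $y_k=B_{2k}\overline w_{2k}/(4\,(2k)!)$. The equation $tf''+af'=af$ gives
$$y_1=1,\qquad(a+k-1)\,y_k=-\sum_{i=1}^{k-1}y_iy_{k-i}\quad(k\geq2).\tag{9}$$

**Proof of Theorem D.** Suppose $n\ge6$ and $j=3$, and work modulo $t^7$. Put $\theta_i=\varphi(\mathrm{tr}\,\kappa^i)$. A pairing of the legs of $w_2^k$ produces a union of necklaces $\mathrm{tr}\,\kappa^i$, and $i$ given wheels form one necklace in $2^{i-1}(i-1)!$ ways. Hence
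$$\exp\sum_{i\ge1}\frac{\theta_it^i}{2i}=\sum_k\frac{\varphi(w_2^k)\,t^k}{2^kk!}=\Big(1-\frac{24rt}a\Big)^{-a},$$
so $\theta_i=2a(24r/a)^i$. Now (4) gives
$$k!\,\varphi((\Omega h)_k)=2a\big((r+12r/a)^k-r^k\big).$$
Equivalently,
$$f\psi=\sum_k\frac{(a+12)^kt^k}{k!\,(a)_k},\qquad \psi:=1+\frac1{2a}\sum_{k\ge1}\frac{\overline w_{2k}t^k}{(2k)!}=1+\frac{12}a\sum_{k\ge1}\frac{\gamma_ky_k}kt^k,$$
where $\gamma_k=k/(6B_{2k})$. Thus
$$(\gamma_1,\dots,\gamma_6)=(1,\,-10,\,21,\,-20,\,11,\,-2730/691).$$
The differential equations for $f$ and $f\psi$ give $t\psi''+(a+2ty)\psi'=12\psi$ modulo $t^6$. Take the coefficient of $t^5$ and eliminate $y_6$ by (9):
$$\sum_{i=1}^5(\gamma_i+\gamma_{6-i}-\gamma_6)\,y_iy_{6-i}=\tfrac{132}5y_5 .$$
This simplifies to
$$264\,y_5-2500\,y_2y_4+2205\,y_3^2=0.\tag{10}$$
From (9),
$$y_2=\frac{-1}{a+1},\qquad y_3=\frac2{(a+1)(a+2)},\qquad y_4=\frac{-(5a+6)}{(a+1)^2(a+2)(a+3)},$$
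$$y_5=\frac{2(7a+12)}{(a+1)^2(a+2)(a+3)(a+4)}.$$
Multiplying (10) by $\frac14(a+1)^3(a+2)^2(a+3)(a+4)$ gives
$$\begin{aligned}0&=132(7a+12)(a+1)(a+2)-625(5a+6)(a+2)(a+4)+2205(a+1)(a+3)(a+4)\\&=4a^3-504a^2+995a-372\\&=(2a-1)(2a-3)(a-124).\end{aligned}$$
This contradicts $a<0$. ∎

The quantity $2a$ plays the role of the dimension of a Lie algebra. The roots $2a=1,3,248$ are the superdimensions of $\mathfrak{osp}(1|2)$, $\mathfrak{sl}_2$ and $\mathfrak e_8$. For these algebras the invariants of degrees 4 and 6 are indeed multiples of powers of the quadratic one.

**Lemma 4.** *If $X$ is rigid and $2\le n\le5$, then $c_{2j}\notin SH(X)$ for some $j\le n/2$.*

The cases $n=2,3$ also follow from [G] and [FWWZ].

*Proof.* Otherwise (8) holds up to weight $n$, with $a=-n-\frac12$. In weight $n$ we have $\int P=\overline P\int v^n$. Hence $n+1=\int\mathrm{td}=([t^n]f^2)\int v^n$. By (8),
$$[t^n]f^2=\frac83,\quad\frac{112}{45},\quad\frac{432}{245},\quad\frac{2^5\,11^3}{42525}\qquad\text{for }n=2,3,4,5 .$$
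For $n=3$ and $n=5$, the integer $\int c_2^n=24^n\int v^n$ would have denominator divisible by 7 and by 11 respectively.

For $n=2,4$ we get $\int c_2^2=648$ and $\int c_2^4=940800$. The total Chern class is $\exp\sum w_{2k}/(2k)$. We use Salamon's relation [S]:
$$3\sum_k(-1)^k(k-2n)^2b_k(X)=n\,\chi(X).$$

For $n=2$, (9) gives $\chi(X)=648\,[x^2]\exp(x-\frac56x^2)=-216$. Salamon's relation gives $b_3=100$, and then $b_4=-24$, which is impossible.

For $n=4$, (9) gives $(y_2,y_3,y_4)=(\frac27,\frac8{35},\frac{88}{245})$, and
$$\chi(X)=940800\,[x^4]\exp\big(x-\tfrac5{14}x^2+\tfrac13x^3-\tfrac{55}{84}x^4\big)=-371200 .$$
This is not divisible by 3, contradicting Salamon's relation. ∎

**Proof of Theorem B.** Let $n\ge2$. If there are at least two blocks, Lemma 1 gives $V_n\oplus V_{n-2}\subset A$. Otherwise, by Lemma 2, the only block is an IHS manifold $X$. If it is not rigid, Case 1 of Section 3 gives the same conclusion.

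If $X$ is rigid, then $SH(X)=V_n$. Let $j$ be minimal with $c_{2j}\notin V_n$. By Theorem D and Lemma 4, $2j\le e_n$. Then $\Omega_{j-1}\in V_n$ and $\Omega_j\in A\setminus V_n$.

Let $z\ne0$ be the component of $\Omega_j$ in a $\mathfrak g$-complement of $V_n$ in $A$. It is $\mathfrak{so}_3$-invariant, and $\Lambda_\sigma z=0$ by (6). The $\Lambda_\alpha$ span an irreducible $\mathfrak{so}_3$-module, so $z$ is primitive. It generates $V_{n-2j}$.

For $n=1$ we need a nonzero $\Gamma$-invariant anti-self-dual harmonic 2-form, since such a form spans a copy of $V_0$. If the block is flat, $G$ is cyclic by Lemma 2. It acts by rotations on the three-dimensional space of constant anti-self-dual forms, so it fixes one. If the block is a K3 surface, then $\Gamma\cong\mathbb Z^3$ acts on it through a finite abelian symplectic group. By Nikulin's classification [N], the invariant lattice has rank at least 4, which suffices.

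Finally, the flat example $M^7_f$ of [CDY, §7] has holonomy generated by right multiplication by $\mathbf i$ on $\mathbb H$. Counting parallel forms gives basic Betti numbers $1,0,4,0,1$. So $(b_0,\dots,b_3)=(1,3,7,13)$, and the bounds are attained. ∎

## 6. Proof of Theorem A

We first prove a statement about power series. A sequence is *recurrent* if its generating function is rational.

**Lemma 5.** *Let $F$ be a field of characteristic zero, let $b\in F$ be transcendental over $\mathbb Q$, and let $x_1,x_2,\ldots\in F$. Put*
$$f=\sum f_kt^k=\exp\sum_{k\ge1}\beta_kx_kt^k,\qquad g=\sum g_kt^k=f\sum_{k\ge1}\frac{x_kt^k}{(2k)!}.$$
*Then the following cannot both hold:*

1. *$k!\,(b)_kf_k=p(k)r^k$ for all $k\ge0$, with $p$ a polynomial and $r\neq0$;*
2. *$k!\,(b)_kg_k$ is recurrent.*

*Proof.* Suppose both hold. Rescale $t$ so that $r=1/4$.

*Step 1: specialisation.* Let $S\subset F$ be the $\mathbb Q[b]$-algebra generated by the coefficients of $p$ and by the coefficients and initial values of a monic recurrence in condition 2. All $f_k,g_k,x_k$ lie in $S[(b+j)^{-1}:j\ge0]$.

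Since $S$ is finitely generated and $b$ is transcendental, Chevalley's theorem gives, for every large integer $N$, a homomorphism $S\to\mathbb C$ with $b\mapsto N+\frac12$. We may therefore assume that $F=\mathbb C$ and $b=N+\frac12$, with $N>\deg p+1$.

*Step 2: elementary form of $f$.* Put $t=z^2$ and $Q(k)=(2N)!\binom{k+N}N$. Then
$$\frac1{k!\,(b)_k}=\frac{4^kQ(k)}{(2k+2N)!},\qquad f_k=\frac{p(k)Q(k)}{(2k+2N)!}.\tag{11}$$
The polynomial $Q$ vanishes at $-1,\dots,-N$. Hence
$$z^{2N}f=(pQ)\big(\tfrac12z\partial_z-N\big)\cosh z=P(z)e^z+P(-z)e^{-z}\tag{12}$$
for a nonzero polynomial $P$. By (11) and condition 2, the Laplace transform of $z^{2N}g$ is rational.

*Step 3: product expansion.* As a function of $t$, $f$ is entire of order at most $1/2$. Hadamard's theorem gives $f=\prod_j(1+\alpha_j^2z^2/4\pi^2)$ with $\sum|\alpha_j|^2<\infty$. Compare its logarithm with
$$\sum_k2\beta_kz^{2k}=\log\frac{\sinh(z/2)}{z/2}=\sum_{i\ge1}\log\Big(1+\frac{z^2}{4\pi^2i^2}\Big).$$
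With $\mu$ the Möbius function, we obtain
$$x_k=\frac2{\zeta(2k)}\sum_j\alpha_j^{2k}=2\sum_{i,j}\mu(i)\Big(\frac{\alpha_j}i\Big)^{2k}=2\sum_\lambda\nu(\lambda)\lambda^{2k}.$$
Here $\lambda$ runs over $\mathbb C^*/\pm1$, the $\nu(\lambda)$ are integers, and $\sum|\nu(\lambda)||\lambda|^2<\infty$.

*Step 4: $\nu$ has finite support.* The function $g/f=\sum x_kz^{2k}/(2k)!$ is entire of exponential type. Its Laplace transform is
$$H(s)=\sum_\lambda\frac{2\nu(\lambda)\lambda^2}{s(s^2-\lambda^2)}.$$
This is meromorphic on $\mathbb C\setminus\{0\}$, with poles exactly at the points $\pm\lambda$ where $\nu(\lambda)\ne0$. By (12), the Laplace transform of $z^{2N}g$ is
$$(P(-\partial)H)(s-1)+(P(\partial)H)(s+1).$$
This sum is rational, and its second term is meromorphic near $s=1$. So $P(-\partial)H$ has no poles in some punctured neighbourhood of 0. A nonzero differential operator with constant coefficients cannot remove a pole. Hence $H$ has no poles there either, and $\nu$ has finite support.

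*Step 5: contradiction.* We now have a finite product
$$f=\prod_\lambda\Big(\frac{\sinh(\lambda z/2)}{\lambda z/2}\Big)^{\nu(\lambda)} .$$
By (12), $z^d\,(P(z)e^z+P(-z)e^{-z})\,E_2=E_1$ for an integer $d$ and nonzero exponential sums $E_1,E_2$ with constant coefficients.

Distinct exponentials are linearly independent over $\mathbb C(z)$. Order the exponents lexicographically by real and imaginary part and compare the top terms. This shows that $P$ is a monomial. Since $f(0)=1$, (12) forces $f=\cosh z$ or $f=\sinh z/z$. In both cases $(2k+1)!f_k\ge1$. But (11) gives $(2k+1)!f_k=O(k^{\deg p+1-N})\to0$. ∎

For a rigid IHS manifold $X$, let $A(X)$ be the space of even-degree classes fixed by all triholomorphic isometries. It is a subalgebra and a $\mathfrak g$-submodule. It contains $u$ and, by naturality, all Rozansky–Witten classes.

**Proposition 6.** *For every $D\ge1$ there is $K$ with the following property. If $X$ is rigid and $\dim_{\mathbb H}X\ge K$, the primitive vectors of $A(X)$ in degrees at most $2K$ span a space of dimension greater than $D$.*

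*Proof.* Otherwise there is a counterexample $X_K$ for each $K=1,2,\dots$, with $D$ fixed. Let $F$ be the ultrapower of $\mathbb C$ along a nonprincipal ultrafilter. It is an algebraically closed field.

The numbers $a$, $r$, $\varphi(Z)$ and $E(P)$ of the $X_K$ define elements of $F$, for every strutless diagram $Z$ with an even number of legs and every wheel monomial $P$. The numerical identities of Section 4 now hold without degree restrictions. We have $r\ne0$. The element $a$ is transcendental over $\mathbb Q$, because its components tend to $-\infty$.

Each $A(X_K)$ is generated by its primitive vectors under the $L_\alpha$. This gives two bounds in degrees at most $2K$.

- **(i)** The $\mathfrak{so}_3$-invariants in each degree have dimension at most $D$, because each $\mathrm{Sym}^i\mathbb C^3$ is multiplicity-free.
- **(ii)** Each piece of bidegree $(2,j)$ has dimension at most $2D$. Indeed, with $\omega$ the Kähler class, at most two monomials in $\sigma,\omega,\bar\sigma$ have a given bidegree with first entry at most 2.

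*Step 1: for $Y\in\mathcal A$, the sequence $i\mapsto\varphi(\mathrm{tr}(Y\kappa^i))$ is recurrent.* Put $J=2D+1$. Let $C_j$ be the two-legged diagram obtained from $\kappa^j$ by turning the line into ordinary edges. It is a chain of $j$ bubbles, symmetric under reversal. By (ii), for large $K$ there is a nontrivial relation
$$\sum_{j=1}^J\lambda_j\,\bar\sigma^{J-j}C_j=0\quad\text{in }H^{2,2J}(X_K).$$
This gives $\lambda_j\in F$, not all zero, with $\sum\lambda_j\varphi(C_j)=0$ and $\sum\lambda_j\varphi(ZC_j)=0$ for every strutless two-legged $Z$.

Take for $Z$ the two-legged diagram obtained from $Y\kappa^i$, with $i\ge1$. The three pairings of four legs give
$$\mathrm{cl}(ZC_j)=\mathrm{cl}(Z)\,\mathrm{cl}(C_j)+2\,\mathrm{tr}(Y\kappa^{i+j}).$$
Hence $\sum_j\lambda_j\varphi(\mathrm{tr}(Y\kappa^{i+j}))=0$ for all $i\ge1$.

*Step 2: a character.* Take any $D+1$ wheel monomials and multiply them by powers of $u$ to reach a common weight. By (i), the resulting classes are linearly dependent for large $K$. By (7), the bilinear form $(P,P')\mapsto E(PP')$ on $F[w_2,w_4,\dots]$ therefore has rank at most $D$.

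Its radical is an ideal, and is proper since $E(1)=1$. The quotient is a nonzero finite-dimensional commutative algebra, so it has an algebra homomorphism $\pi$ to $F$. The form is nondegenerate on the quotient. So there is a polynomial $R$ with $\pi(P)=E(RP)$ for all $P$.

*Step 3: contradiction.* Write $R=\sum_{j=0}^dR_j$ by weights, and put $b=a+d$. For $P$ of weight $k$,
$$k!\,(b)_k\,\pi(P)=\sum_{j=0}^d\frac{(a+k+j)_{d-j}}{(a)_d}\;k!\,\varphi(R_jP).$$
The fractions are polynomials in $k$. Put $x_k=\pi(w_{2k})$. In the notation of Lemma 5, $f_k=\pi(\Omega_k)$ and $g_k=\pi((\Omega h)_k)$.

Identity (3) gives condition 1 of that lemma. Identity (4) and Step 1 give condition 2, because recurrent sequences are closed under sums, shifts, binomial transforms, and multiplication by polynomials in $k$ or by geometric sequences. This contradicts Lemma 5. ∎

**Proof of Theorem A.** By Theorem C, we may assume that the largest block is a rigid IHS manifold $X$ with $m>n/2$. Then $A(X)\otimes1\subset A$. Fix $D$, take $K$ from Proposition 6, and let $8K\le k\le n$. In particular $m\ge K$.

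Consider an irreducible summand of $A(X)$ whose primitive space $P$ lies in degree $2e\le2K$. Its highest weight is $(m-e,s)$, where $\dim P=2s+1$. We have $s\le e$, since Hodge bidegrees are nonnegative.

By the presentation of finite-dimensional highest weight modules [Hu, §21.4], the first relation among the $L_\alpha$ acting on $P$ has degree $m-e-s+1$. So $\mathrm{Sym}^i\langle L_1,L_2,L_3\rangle\otimes P$ injects into the summand for $i\le m-e-s$. Summing over these summands,
$$\dim A(X)^{2k'}\ge D\binom{k'-K+2}2\qquad(K\le k'\le m-K).$$
The value $k'=\lfloor k/4\rfloor$ lies in this range. The Lefschetz $\mathfrak{sl}_2$-action on $H_B^*(M)$ gives $b^h_{2k}\ge b^h_{2k'}$. Hence
$$b^h_{2k}\ge\frac D{128}\,k^2\qquad(8K\le k\le n).$$
Here $D$ is arbitrary and $K$ depends only on $D$. Since $b_k(M)\ge b^h_{2\lfloor k/2\rfloor}$ by (1), both assertions follow. ∎
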